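\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\TT}{\mathcal{T}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\load}{\mathtt{load}}
\newcommand{\prt}{\mathtt{par}}
\newcommand{\eps}{\varepsilon}

\title{The approximability of bushy join ordering on tree queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join ordering asks for a way to combine $n$ relations, two at a time, that minimizes the total size of the intermediate results. If the query graph is a \emph{tree}, an optimal left-deep plan without cross products can be found in $\fO(n^2)$ time [Ibaraki, Kameda, TODS 1984; Krishnamurthy, Boral, Zaniolo, VLDB 1986].

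Much less is known about general, or \emph{bushy}, plans for tree queries. Efficient algorithms exist for special trees such as paths, stars and double stars. The known inapproximability result [Chatterji, Evani, Ganguly, Yemmanuru, PODS 2002] needs query graphs with cycles.

We determine the approximability of bushy join ordering on trees. For every $\delta>0$, the problem is NP-hard to approximate within $2^{|I|^{1-\delta}}$, where $|I|$ is the length of the input. This holds already for subdivided stars, and also for minimizing the largest intermediate result. If the cost includes reading the base relations, then ratio $n$ is achievable, and we prove that ratio $n^{1-\delta}$ is NP-hard. Both lower bounds depend on joins whose output is smaller than an input. For queries without such joins, for instance after semijoin reduction, we give a polynomial-time approximation scheme. The scheme also applies to contracting tree tensor networks with minimal bond dimensions.
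\end{abstract}

\section{Introduction}\label{sec:intro}

A database system evaluates a join of many relations as a sequence of binary joins. The result does not depend on the sequence, but the sizes of the intermediate results do, and choosing a good sequence is a central task of query optimization~\cite{Moe}. The \emph{query graph} has a vertex for each relation and an edge for each join predicate. We consider the basic case in which this graph is a tree.

A plan is \emph{left-deep} if it adds the relations one by one to a single growing result. Ibaraki and Kameda~\cite{IK84} showed that for tree queries the best left-deep plan without cross products can be found in polynomial time. Krishnamurthy, Boral, and Zaniolo~\cite{KBZ86} reduced the time to $\fO(n^2)$.

A \emph{bushy} plan may also join two intermediate results, which can be much cheaper. Optimal bushy plans can be computed in polynomial time for paths~\cite{OL90}, for stars, and, by a recent result of Taneja and Marcus~\cite{TM26}, for double stars. On general trees one uses exponential-time dynamic programming~\cite{MN06,SK24}, or heuristics~\cite{NR18}. The case of bushy plans without cross products on trees is listed as open in Moerkotte's account of the complexity of join ordering~\cite{Moe}. To our knowledge, neither a constant-factor approximation nor any hardness of approximation was known for it.

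\paragraph{Plans and their cost.}
A \emph{tree query} $I$ consists of a tree $\TT=(V,E)$ on $n\ge2$ vertices, a rational \emph{cardinality} $r_v>0$ for each $v\in V$, and a rational \emph{selectivity} $s_e\in(0,1]$ for each $e\in E$. Numbers are written in binary, and $|I|$ is the length of the encoding. The \emph{size} of a nonempty set $S\subseteq V$ is
\[
 f(S)=\prod_{v\in S}r_v\prod_{e\in E(\TT[S])}s_e .
\]
A \emph{plan} is a rooted tree whose leaves are the vertices of $\TT$ and whose internal nodes have two children each. We identify a node with the set of leaves below it. A plan is \emph{connected}, or free of cross products, if each of its nodes induces a connected subgraph of $\TT$. The cost of a plan $P$, usually denoted $C_{\mathrm{out}}$, is
\[
 \cost(P)=\sum_{S\text{ internal node of }P}f(S).
\]
We write $\OPT(I)$ for the minimum cost of a connected plan.

All sizes lie between $2^{-|I|}$ and $2^{|I|}$, so every plan is a $2^{\fO(|I|)}$-approximation. Our first result is that efficient algorithms can do little better.

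\begin{restatable}{theorem}{thmexp}\label{thm:exp}
Let $0<\delta<1$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds, for every tree query $I$, a plan of cost at most
\[ 2^{|I|^{1-\delta}}\cdot\OPT(I). \]
This holds already for subdivided stars, and for trees of maximum degree three. It also holds if the cost of a plan is redefined as the largest size of an internal node.
\end{restatable}

In particular, no ratio polynomial in $n$ is achievable. Since $\log\OPT(I)\le 2|I|$, neither is the ratio $2^{\log^{1-\delta}\OPT(I)}$.\footnote{Logarithms without a subscript are binary.} Chatterji, Evani, Ganguly, and Yemmanuru~\cite{CEGY02} proved a bound of the latter form for left-deep plans on query graphs with cycles. Theorem~\ref{thm:exp} shows that for bushy plans no cycles are needed.

\paragraph{Paying for the input.}
The function $\cost$ ignores the base relations, as every plan has to read them. This does not affect which plan is optimal, but it does affect approximation ratios. It is therefore natural to consider also
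\[
 \cost^+(P)=\cost(P)+\sum_{v\in V}r_v ,
\]
and its minimum $\OPT^+(I)$ over connected plans. Up to a factor of two, $\cost^+$ charges each join for both inputs and for its output, as is appropriate for hash joins. Here a greedy algorithm achieves ratio $n$, and we show that the exponent of $n$ cannot be lowered.

\begin{restatable}{theorem}{thmlin}\label{thm:lin}
The following hold for tree queries.
\begin{enumerate}[(i)]
\item A connected plan $P$ with $\cost^+(P)\le n\cdot\OPT^+(I)$ can be found in polynomial time.
\item Let $0<\delta<1$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm always finds a plan $P$ with $\cost^+(P)\le n^{1-\delta}\cdot\OPT^+(I)$.
\end{enumerate}
\end{restatable}

Both lower bounds allow the algorithm to use cross products, so they remain true if the optimum is taken over all plans. They do not rely on errors in the product formula for $f$: for each of our instances there is a database in which $f(S)$ is the exact number of tuples in the join of $S$, for every $S$. They do rely on large numbers. The cardinalities have polynomially many bits, but they are not bounded by a polynomial in $n$.

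\paragraph{Monotone queries.}
Call a tree query \emph{monotone} if $f(\{u,v\})\ge\max\{r_u,r_v\}$ for every edge $uv$. Suppose that the selectivities are the true ones, so that $f(\{u,v\})$ is the number of tuples in the join of $u$ and $v$. Then the query is monotone whenever each tuple has a partner in each adjacent relation. Two passes of semijoins bring a database into this state~\cite{BC81,Yan81}. Monotone queries are thus the ones that arise in the join phase of Yannakakis' algorithm. For them, the optimum can be approximated arbitrarily well.

We prove this for a more general objective. In a connected plan $P$, let $P(e)$ be the smallest node that contains both endpoints of the edge $e$. Given rational \emph{prices} $\pi_e>0$ as part of the input, let
\[
 \cost_\pi(P)=\sum_{e\in E}\pi_e\, f(P(e)).
\]
For unit prices this is $\cost(P)$.

\begin{restatable}{theorem}{thmptas}\label{thm:ptas}
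Given a monotone tree query $I$ with prices $\pi$, and $0<\eps\le1$, we can find in time $(|I|/\eps)^{\fO(1/\eps^2)}$ a connected plan whose $\cost_\pi$ is at most $1+\eps$ times the minimum over all connected plans.
\end{restatable}

There is no restriction here on the degrees of $\TT$ or on the magnitude of the numbers. The guarantee carries over to $\cost^+$, which differs from $\cost$ by a term common to all plans. It can also be obtained when the final result is left out of the cost: try each edge as the last join, and run the algorithm on its two sides. Exact optimization remains NP-hard for monotone queries, as follows easily from a result of Cicalese, Jacobs, Laber, and Molinaro~\cite{CJLM11} (Appendix~\ref{app:exact}).

\paragraph{Tree tensor networks.}
In a tree tensor network, each vertex $v$ holds a tensor with $r_v$ entries, possibly with open legs, and each edge $e$ is a shared index of dimension $d_e$. Contracting a connected set $S$ yields a tensor with $f(S)$ entries, where $s_e=d_e^{-2}$. The contraction along $e$ takes $d_e\,f(P(e))$ multiplications in the standard cost model. Stoian, Milbradt, and Mendl~\cite{SMM22} compute optimal \emph{linear} contraction orders in polynomial time and treat general orders heuristically. Theorem~\ref{thm:ptas} with $\pi_e=d_e$ gives the following.

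\begin{corollary}
For tree tensor networks in which $d_e^2\le r_v$ for every edge $e$ and each endpoint $v$ of $e$, finding a cheapest contraction order without outer products has a polynomial-time approximation scheme.
\end{corollary}

The condition says that no bond dimension exceeds the product of the other dimensions at either endpoint. It holds whenever the bond dimensions are minimal, since a bond that violates it can be shrunk by a rank factorization.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects basic facts and the tools shared by the two reductions. Theorems~\ref{thm:exp}, \ref{thm:lin}, and \ref{thm:ptas} are proved in Sections~\ref{sec:exp}, \ref{sec:lin}, and \ref{sec:ptas}, respectively. Section~\ref{sec:concl} lists some remaining questions.

\paragraph{Related work.}
With cross products, exact optimization is NP-hard for left-deep plans on stars, as shown by Cluet and Moerkotte~\cite{CM95}. It is NP-hard for bushy plans even if all selectivities equal $1$, as shown by Scheufele and Moerkotte~\cite{SM97}. The latter special case has a fully polynomial approximation scheme, due to Ottavy et al.~\cite{OGK26}. For arbitrary query graphs, Stoian and Kipf~\cite{SK24} speed up the exponential-time dynamic program, both for approximating $C_{\mathrm{out}}$ and for minimizing the largest intermediate result. Another line of work optimizes the join tree that guides a Yannakakis-style evaluation~\cite{JWK26,LHVW26}; the search space there differs from ours.

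Read from the root down, a connected plan is a strategy for finding a vertex of $\TT$ by edge queries. If $f$ is replaced by an additive weight function, its cost becomes the average search time studied by Cicalese et al.~\cite{CJLM11,CJLM14}. Our approximation scheme uses the fact that restricting a strategy to the components left by some extra cuts makes none of its steps more expensive. This is a form of the projection argument used in~\cite{CJLM14} and, for vertex queries, by Berendsohn, Golinsky, Kaplan, and Kozma~\cite{BGKK22}. Writing the cost of a hierarchy as a sum of cuts, one for each size threshold, is a technique from hierarchical clustering~\cite{CC17}. The division of the thresholds into shifted windows that are solved independently follows Sitters' schemes for minimum latency problems~\cite{Sit14}.

In the reductions, sizes along a path form a sequence of hills and valleys, as in Liu's work on tree pebbling~\cite{Liu87}. We also borrow from Lokshtanov, Marx, and Saurabh~\cite{LMS18} the device of repeating all clauses, which handles variable gadgets that can change their value once.

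\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. We speak of \emph{vertices} of $\TT$ and of \emph{nodes} of a plan, and call $S\subseteq V$ connected if $\TT[S]$ is.

\begin{observation}\label{obs:nested}
Two nodes of a plan that share a vertex are nested. In a connected plan, exactly one edge $e$ runs between the two children of an internal node $S$, and $P(e)=S$.
\end{observation}

\begin{observation}\label{obs:mono}
In a monotone query, $f(S)\le f(S')$ for all connected sets $S\subseteq S'$.
\end{observation}

\begin{proof}
We can grow $S$ into $S'$ by adding one adjacent vertex at a time. Adding $v$ along the edge $uv$ multiplies the size by $r_vs_{uv}=f(\{u,v\})/r_u\ge1$.
\end{proof}

\paragraph{Logarithmic sizes.}
Root $\TT$, and let $\prt(v)$ be the parent of $v$. The \emph{top} of a connected set is its vertex closest to the root. Given a number $a_v$ for each vertex and a number $x_v$ for each non-root vertex, define for a connected set $S$ with top $t$
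\begin{equation}\label{eq:g}
 g(S)=a_t+\sum_{v\in S\setminus\{t\}}x_v .
\end{equation}
Every function of this form is the logarithm of a size function, up to a shift. The next lemma, proved in Appendix~\ref{app:real}, makes this precise. It lets us describe instances by $a$ and $x$ alone.

\begin{restatable}{lemma}{lemreal}\label{lem:real}
Let $\alpha>\alpha'\ge1$ and $L,\Gamma\ge1$ be integers, and let $U=(\alpha/\alpha')^L$. Suppose that all $a_v$ and $x_v$ are integer multiples of $1/L$, and that $\sum|a_v|+\sum|x_v|\le\Gamma$. In time polynomial in $n$, $L$, $\Gamma$, and $\log\alpha$ we can construct an integer $Z\ge1$ and a query $I$ on $\TT$, with $|I|\in\fO(n^2L\Gamma\log\alpha)$, such that
\begin{enumerate}[(i)]
\item $f(S)=Z\cdot U^{g(S)}$ for every connected set $S$;
\item $f(S)\ge Z\cdot U^{\Gamma}$ for every disconnected set $S$.
\end{enumerate}
Moreover, there is a database in which the join of $S$ has exactly $f(S)$ tuples, for every nonempty $S\subseteq V$.
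\end{restatable}

\paragraph{Clause tables.}
We reduce from 3-SAT with three distinct variables in each clause. A \emph{table} with $\nu$ variables and $m$ rows is a family of bits $b^0_{j,k},b^1_{j,k}$, for $j\in[\nu]$ and $k\in[m]$. The \emph{load} of an assignment $\sigma\in\{0,1\}^\nu$ in row $k$ is
\[ \load_k(\sigma)=\sum_{j\in[\nu]}b^{\sigma_j}_{j,k}. \]

\begin{lemma}\label{lem:table}
Fix an integer $q\ge1$. From a formula $\varphi$ we can compute in polynomial time a table whose last row contains only zeros, with the following properties.
\begin{enumerate}[(i)]
\item If $\varphi$ is satisfiable, then some assignment has load at most $2q$ in every row.
\item If $\varphi$ is unsatisfiable, then for all $p_1,\dots,p_\nu\in\{0,\dots,m\}$ there is a row $k\notin\{p_1,\dots,p_\nu\}$ with $\load_k(\sigma)=3q$, where $\sigma_j=0$ if $k<p_j$ and $\sigma_j=1$ if $k>p_j$.
\end{enumerate}
\end{lemma}

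\begin{proof}
Take $q$ copies of $\varphi$ on disjoint variables, with $\nu$ variables in total. A \emph{block} has one row for each way of choosing one clause from each copy. In such a row $k$, let $b^i_{j,k}=1$ exactly if giving variable $j$ the value $i$ falsifies a literal of a chosen clause. The table consists of $\nu+1$ identical blocks followed by a row of zeros.

A satisfying assignment falsifies at most two literals of each clause, which gives (i). For (ii), choose a block that contains no $p_j$. All rows of this block define the same assignment $\sigma$. It falsifies a clause in each copy of $\varphi$, and the row that chooses these clauses has load $3q$.
\end{proof}

We will repeatedly use that $k+b^i_{j,k}$ is nondecreasing in $k$.

\section{Hardness of approximation for general tree queries}\label{sec:exp}

\thmexp*

The tree has one leg for each variable, and each leg has two halves. The vertex between the halves is a very small relation. Starting from it, either half can be joined cheaply, but not both. The remaining half has to be absorbed vertex by vertex into the result that grows from the center. The size of that result then tests the rows of the table.

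\paragraph{Construction.}
Apply Lemma~\ref{lem:table} with $q=1$. The root $c$ of $\TT$ is called the \emph{hub}. For each $j\in[\nu]$ we attach to it a path, \emph{leg} $j$, whose vertices in order from the hub are
\[
 \underbrace{h^0_{j,1},u^0_{j,1},\dots,h^0_{j,m},u^0_{j,m}}_{\text{half }0},\quad v_j,\quad
 \underbrace{h^1_{j,1},u^1_{j,1},\dots,h^1_{j,m},u^1_{j,m}}_{\text{half }1}.
\]
Let $D_k=\nu(m-k)$ and $K=\nu m+2$. Give each vertex a \emph{level}:
\[
 \ell(c)=\ell(v_j)=0,\qquad \ell(u^i_{j,k})=k+b^i_{j,k},\qquad \ell(h^i_{j,k})=k+b^i_{j,k}+D_k .
\]
The levels in the halves lie between $1$ and $K-1$. Set $x_w=\ell(w)-\ell(\prt(w))$ for $w\ne c$. Set $a_c=a_{v_j}=-K$, and $a_w=\ell(w)$ for all other vertices $w$.

Let $S$ be a connected set containing $c$, and let $z_j$ be its last vertex on leg $j$, or $c$ if it has none. The sum in~\eqref{eq:g} telescopes to
\begin{equation}\label{eq:hub1}
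 g(S)=-K+\sum_{j\in[\nu]}\ell(z_j).
\end{equation}
A set that does not contain $c$ is \emph{hub-free}. A connected hub-free set $S$ is a subpath of some leg $j$, from its top $t$ to a last vertex $z$, and
\begin{equation}\label{eq:free1}
 g(S)=\begin{cases}\ell(z)-K,& t=v_j,\\ \ell(z),& t\ne v_j.\end{cases}
\end{equation}
Such a set therefore has $g(S)\le0$ if and only if $v_j$ is one of its two ends.

\begin{lemma}\label{lem:yes1}
If $\varphi$ is satisfiable, then some connected plan has $g(S)\le0$ at all internal nodes $S$.
\end{lemma}

\begin{proof}
Let $\sigma$ have load at most $2$ in every row. For each $j$, start from $v_j$ and add the vertices of half $1-\sigma_j$ one by one. Call the result $A_j$. All these nodes have $v_j$ as an end, so they satisfy $g\le0$.

Next we grow a node from the hub. First add the sets $A_j$ with $\sigma_j=1$. They end at level $0$, so $g$ remains $-K$. Then perform rounds $k=1,\dots,m$. In round $k$, for each $j$ in turn, add $h^{\sigma_j}_{j,k}$ and then $u^{\sigma_j}_{j,k}$. Throughout this round $\ell(z_j)\le k+b^{\sigma_j}_{j,k}$ for all $j$, except that one leg at a time may exceed this bound by $D_k$. By~\eqref{eq:hub1},
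\[ g\le -K+\nu k+\load_k(\sigma)+D_k\le0 . \]
Finally add the sets $A_j$ with $\sigma_j=0$. The last row of the table is zero, so both halves end at level $m$, and these steps do not change $g$.
\end{proof}

\begin{lemma}\label{lem:no1}
If $\varphi$ is unsatisfiable, then every connected plan has an internal node $S$ with $g(S)\ge1$.
\end{lemma}

\begin{proof}
The values of $g$ are integers, so suppose that $g\le0$ at all internal nodes. Let $p_j$ be the largest $k$ such that $h^1_{j,k}$ lies in a hub-free internal node, and let $B_j$ be such a node. If there is no such $k$, let $p_j=0$. By~\eqref{eq:free1}, the top of $B_j$ is $v_j$. Take $k$ and $\sigma$ from Lemma~\ref{lem:table}(ii), and write $h_j=h^{\sigma_j}_{j,k}$.

No hub-free internal node contains $h_j$. If $\sigma_j=1$, this is because $k>p_j$. If $\sigma_j=0$, then $p_j>k$, so $B_j$ exists. A hub-free internal node containing $h_j$ would have $v_j$ as its last vertex. It would meet $B_j$ without the two being nested, contrary to Observation~\ref{obs:nested}.

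Hence the parent $W_j$ of the leaf $h_j$ in the plan contains the hub. The set $W_j\setminus\{h_j\}$ is a node and thus connected, so $h_j$ is the last vertex of $W_j$ on leg $j$. The nodes $W_1,\dots,W_\nu$ are nested. Let $W=W_{j^*}$ be the largest, and let $z_j$ be its last vertex on leg $j$. Then $z_j$ is $h_j$ or a later vertex. We claim that
\[ \ell(z_j)\ge k+b^{\sigma_j}_{j,k}\qquad\text{for all }j. \]
This is clear if $z_j$ is in the same half as $h_j$. Otherwise $\sigma_j=0$ and $v_j\in W$. Then $W$ and $B_j$ are nested, and $B_j\subseteq W$ because $c\in W\setminus B_j$. So $\ell(z_j)\ge p_j\ge k+1$, which proves the claim.

Since $z_{j^*}=h_{j^*}$, leg $j^*$ contributes a further $D_k$ to~\eqref{eq:hub1}. Thus $g(W)\ge-K+\nu k+3+D_k=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Apply Lemma~\ref{lem:real} with $\alpha=2$, $\alpha'=1$, and $\Gamma=\sum|a_w|+\sum|x_w|$, so that $U=2^L$. Both $n$ and $\Gamma$ are polynomial in $|\varphi|$ and independent of $L$. We can therefore compute an integer $M\ge n$, polynomial in $|\varphi|$, such that $|I|\le ML$ for every choice of $L$. Choose $L=(2M)^{\lceil1/\delta\rceil}$. Then
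\[ |I|^{1-\delta}\le ML^{1-\delta}\le L/2\qquad\text{and}\qquad n<2^{L/2}. \]

If $\varphi$ is satisfiable, then $\OPT(I)\le nZ$ by Lemma~\ref{lem:yes1}. An algorithm with the stated ratio then returns a plan of cost less than $ZU$. If $\varphi$ is unsatisfiable, then every plan has an internal node of size at least $ZU$. This follows from Lemma~\ref{lem:no1} for connected plans and from Lemma~\ref{lem:real}(ii) for all others. The algorithm would thus decide 3-SAT. The same two bounds apply to the largest size of an internal node.

Our tree is a subdivided star. To obtain maximum degree three, replace the hub by a path $c=c_1,c_2,\dots,c_\nu$ and attach leg $j$ to $c_j$. For $j\ge2$ set $\ell(c_j)=x_{c_j}=0$ and $a_{c_j}=1$. Equation~\eqref{eq:hub1} remains valid. A connected set that contains some $c_j$ but not $c$ has $g$ equal to $1$ plus a sum of levels, so $g\ge1$. The connected hub-free sets with $g\le0$ are thus the same as before, and the proof of Lemma~\ref{lem:no1} is unchanged. In Lemma~\ref{lem:yes1}, we begin the growth from the hub by adding $c_2,\dots,c_\nu$.
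\end{proof}

\section{Approximation guarantees when the input is counted}\label{sec:lin}

\thmlin*

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(i)]
Maintain a partition of $V$ into connected parts, initially singletons. While two adjacent parts $A,B$ satisfy $f(A\cup B)\le\max\{f(A),f(B)\}$, join them. Every node formed in this way has size at most $\max_vr_v$.

When no such pair is left, the parts are the vertices of a monotone tree query with cardinalities $f(A)$, or there is a single part. Join adjacent parts in any order. By Observation~\ref{obs:mono}, each new node has size at most $f(V)$.

Every plan pays for the leaves and for the root, so both $\sum_vr_v$ and $f(V)$ are at most $\OPT^+(I)$. Hence each of our $n-1$ internal nodes costs at most $\OPT^+(I)$, and so do all the leaves together.
\end{proof}

\subsection{Lower bound}

The previous construction blocks unwanted joins by means of huge base relations, which we can no longer afford. We use a different obstacle. A \emph{gate} is a vertex with many pendant neighbors, each of which shrinks the result only slightly. Any substantial reduction then takes many joins of about the same size. This is affordable only if the gate is part of a result that is already small.

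\paragraph{Construction.}
Apply Lemma~\ref{lem:table} with $q=\lceil9/\delta\rceil$. Let
\[
 M=6\nu^2m^2,\qquad \kappa=\lceil\log M\rceil,\qquad N=2^{q\kappa},\qquad L=\kappa N,\qquad U=(1+1/N)^L .
\]
Both $N$ and $L$ are polynomial in $|\varphi|$. We have $2^\kappa\le U\le4^\kappa$, and in particular $U^q\ge N$. In this section, let
\[ D_k=\nu(m-k)+1,\qquad K=\nu(q+m)+3q+1 . \]
The root is again a hub $c$, and leg $j$ is the path
\[
 \underbrace{u^0_{j,1},\dots,u^0_{j,m}}_{\text{half }0},\quad v_j,\quad \underbrace{u^1_{j,1},\dots,u^1_{j,m}}_{\text{half }1}.
\]
The vertices $u=u^i_{j,k}$ are the gates. For such a gate let $D(u)=D_k$ and $\ell(u)=q+k+b^i_{j,k}$, and attach to it $L\cdot D(u)$ new vertices of degree one, its \emph{pendants}. Pendants are not counted as vertices of the leg. Let $\ell(c)=\ell(v_j)=D(v_j)=0$. Since $D_k\le\nu m$, the number of vertices is $n\le ML$.

Set $a_c=a_{v_j}=-K$, and $a_u=0$ for gates $u$. For a vertex $w$ of a leg, set $x_w=\ell(w)-\ell(\prt(w))+D(w)$. For a pendant $w$, set $a_w=-q$ and $x_w=-1/L$. Let $I$ and $Z$ be given by Lemma~\ref{lem:real}, with $\alpha=N+1$, $\alpha'=N$, and $\Gamma=\lceil\sum|a_w|+\sum|x_w|\rceil$. The construction takes polynomial time, and $\Gamma\ge q$.

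For a connected set $S$, let $d(S)$ be $1/L$ times the number of pendants that are not in $S$ but whose gate is. Suppose that $c\in S$, and let $z_j$ be the last vertex of $S$ on leg $j$, or $c$ if there is none. Then
\begin{equation}\label{eq:hub2}
 g(S)=-K+\sum_{j\in[\nu]}\ell(z_j)+d(S).
\end{equation}
If $S$ is hub-free and meets a leg in the subpath from $t$ to $z$, then
\begin{equation}\label{eq:free2}
 g(S)=a_t+\ell(z)-\ell(t)-D(t)+d(S).
\end{equation}
Both formulas follow by telescoping, as the pendants of a gate $u$ contribute $-D(u)$ when all of them are present.

\begin{lemma}\label{lem:yes2}
If $\varphi$ is satisfiable, then $\OPT^+(I)\le Z\cdot2^{3\kappa}$.
\end{lemma}

\begin{proof}
Let $\sigma$ have load at most $2q$ in every row. We proceed as in Lemma~\ref{lem:yes1}, and whenever we add a gate, we add all its pendants immediately afterwards. So $d(S)\le D(u)$, where $u$ is the gate being processed.

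For each $j$, build $A_j$ by starting from $v_j$ and adding half $1-\sigma_j$. If this is half $0$, then the nodes formed have $z=v_j$ and a gate $t$ as top, and~\eqref{eq:free2} gives $g\le-\ell(t)\le-q$. If it is half $1$, then $t=v_j$ and $z=u^1_{j,k}$ for some $k$, and
\[ g\le-K+(q+k+1)+D_k\le -K+q+\nu m+2\le-q. \]

Add the sets $A_j$ with $\sigma_j=1$ to the hub; here $g=-K$. Then, for $k=1,\dots,m$ and for each $j$ in turn, add $u^{\sigma_j}_{j,k}$ with its pendants. By~\eqref{eq:hub2}, the nodes of round $k$ satisfy
\[ g\le-K+\nu(q+k)+2q+D_k=-q . \]
Finally add the sets $A_j$ with $\sigma_j=0$. Both halves end at level $q+m$, so $g$ does not change.

The $2\nu m$ gates have size $Z$ each. All other nodes, including the other leaves, have $g\le-q$ and so size at most $Z/N$. Therefore
\[ \cost^+(P)/Z\le2\nu m+2n/N\le M+2\kappa M\le2^{3\kappa}. \qedhere\]
\end{proof}

\begin{lemma}\label{lem:no2}
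If $\varphi$ is unsatisfiable, then every plan $P$ has $\cost(P)\ge ZNU^{-2}$.
\end{lemma}

Towards a contradiction, fix a plan $P$ with $\cost(P)<ZNU^{-2}$. Since $U^\Gamma\ge N$, the plan is connected by Lemma~\ref{lem:real}(ii). Call a node $S$ \emph{small} if $g(S)<-2$. A \emph{witness} of a gate $u$ is a small node that contains $u$ and at most $L$ pendants of $u$. Every witness $W$ of $u$ satisfies
\begin{equation}\label{eq:wit}
 d(W)\ge D(u)-1 .
\end{equation}

\begin{claim}\label{cl:wit}
Every gate $u$ has a witness. Every small node that contains $u$ has a witness of $u$ as a subset.
\end{claim}

\begin{proof}
The nodes containing $u$ form a chain. A connected set that contains a pendant of $u$ but not $u$ is a singleton, so the pendants enter this chain one at a time. There are at least $L\ge N$ of them. The $N$ internal nodes at which the first $N$ pendants enter have total size less than $ZNU^{-2}$. One of them, $W$, is therefore small, and it is a witness. A small node containing $u$ either is a witness itself, or has more than $L$ pendants of $u$ and so contains $W$.
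\end{proof}

\begin{claim}\label{cl:free}
Let $S$ be a small hub-free node containing a gate of leg $j$. Then
\begin{enumerate}[(a)]
\item $v_j\in S$;
\item there is no $k$ such that $S$ contains both $u^0_{j,k}$ and $u^1_{j,k}$.
\end{enumerate}
\end{claim}

\begin{proof}
Both parts are clear if the top $t$ of $S$ is $v_j$, so let $t$ be a gate. Let $W\subseteq S$ be a witness of $t$, and let $z$ be its last vertex on the leg. By~\eqref{eq:free2} and~\eqref{eq:wit}, we have $-2>g(W)\ge\ell(z)-\ell(t)-1$, that is,
\[ \ell(z)<\ell(t)-1 . \]
Levels do not decrease within a half. Hence $t=u^0_{j,i}$ for some $i\in[m]$, and $z$ lies beyond half $0$. So $v_j\in W$, which proves (a).

All gates from $u^1_{j,i}$ onwards have level at least $q+i\ge\ell(t)-1$. Thus $u^1_{j,i}\notin W$. Suppose that (b) fails for some $k$. Then $k\ge i$, so $S$ contains $u^1_{j,i}$ and with it a witness $W'\subseteq S$ of $u^1_{j,i}$. Part (a), applied to $W'$, gives $v_j\in W'$. So $W$ and $W'$ are nested, and necessarily $W\subseteq W'$. The top of $W'$ is therefore $t$, and its last vertex on the leg has level at least $\ell(t)-1$. Now~\eqref{eq:free2} and~\eqref{eq:wit} give
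\[ g(W')\ge-1-D_i+(D_i-1)=-2, \]
although $W'$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no2}]
Let $p_j$ be the largest $k$ such that $u^1_{j,k}$ lies in a small hub-free node, and let $B_j$ be such a node. If there is no such $k$, let $p_j=0$. By Claim~\ref{cl:free}(a), $B_j$ contains $v_j,u^1_{j,1},\dots,u^1_{j,p_j}$. Take $k$ and $\sigma$ from Lemma~\ref{lem:table}(ii), and let $W_j$ be a witness of $u^{\sigma_j}_{j,k}$.

Each $W_j$ contains the hub. If $\sigma_j=1$, this is because $k>p_j$. If $\sigma_j=0$, then $k<p_j$. A hub-free $W_j$ would contain $v_j$, and so $W_j$ and $B_j$ would be nested. The larger of the two would contain both $u^0_{j,k}$ and $u^1_{j,k}$, contrary to Claim~\ref{cl:free}(b).

The nodes $W_1,\dots,W_\nu$ are thus nested. Let $W$ be the largest, and let $z_j$ be its last vertex on leg $j$. Then $z_j$ is $u^{\sigma_j}_{j,k}$ or a later vertex. If $z_j$ lies in half $\sigma_j$, then $\ell(z_j)\ge q+k+b^{\sigma_j}_{j,k}$. Otherwise $\sigma_j=0$ and $v_j\in W$. In this case $B_j\subseteq W$ and $\ell(z_j)\ge q+p_j\ge q+k+1$, so the same bound holds. Since $W$ is a witness of a gate in row $k$, equations~\eqref{eq:hub2} and~\eqref{eq:wit} yield
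\[ g(W)\ge-K+\nu(q+k)+3q+D_k-1=-1 . \]
This contradicts the fact that $W$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(ii)]
We have $NU^{-2}\ge2^{(q-4)\kappa}$ and $n\le M\kappa N\le2^{(q+2)\kappa}$. The ratio between the bounds of Lemmas~\ref{lem:no2} and~\ref{lem:yes2} is therefore at least
\[ 2^{(q-7)\kappa}\ge n^{1-9/(q+2)}>n^{1-\delta}. \]
An algorithm with ratio $n^{1-\delta}$ would thus return a plan with $\cost^+(P)<ZNU^{-2}$ exactly when $\varphi$ is satisfiable.
\end{proof}

\section{Computing near-optimal plans for monotone queries}\label{sec:ptas}

\thmptas*

We describe a plan by a nested sequence of cuts, one for each size threshold. A constant number of consecutive cuts can be optimized together by dynamic programming. We then combine the solutions of such windows into one sequence, at a small extra cost.

Assume that $1/\eps$ is an integer. Let $\tau_0=\min_vr_v$ and $\tau_i=(1+\eps)^i\tau_0$. Let $H$ be the least index with $\tau_H\ge f(V)$, so $H\in\fO(|I|/\eps)$. By Observation~\ref{obs:mono}, all connected sets have size between $\tau_0$ and $\tau_H$. For $F\subseteq E$, write $\pi(F)=\sum_{e\in F}\pi_e$.

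\subsection{Plans and cuts}

A set $F\subseteq E$ is a \emph{$\tau$-cut} if every component of $\TT-F$ with at least two vertices has size at most $\tau$. Observation~\ref{obs:mono} implies the following.

\begin{observation}\label{obs:super}
Every set of edges that contains a $\tau$-cut is a $\tau$-cut.
\end{observation}

A \emph{chain} is a sequence $\mathcal F=(F_0,\dots,F_H)$ with $E\supseteq F_0\supseteq\dots\supseteq F_H=\emptyset$. Let $\lambda(e)$ be the least $i$ with $e\notin F_i$. The \emph{value} of the chain is
\[
 \Phi(\mathcal F)=\sum_{e\in E}\pi_e\,\tau_{\lambda(e)}=\tau_0\,\pi(E)+\sum_{i<H}\eps\tau_i\,\pi(F_i),
\]
where the second equality uses $\tau_{i+1}-\tau_i=\eps\tau_i$.

\begin{lemma}\label{lem:chain}
Plans and chains are related as follows.
\begin{enumerate}[(a)]
\item For every connected plan $P$ there is a chain $\mathcal F$ in which each $F_i$ is a $\tau_i$-cut and $\Phi(\mathcal F)\le(1+\eps)\cost_\pi(P)$.
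\item From a chain $\mathcal F$ in which each $F_i$ is a $(1+\eps)\tau_i$-cut, we can compute in polynomial time a connected plan $P$ with $\cost_\pi(P)\le(1+\eps)\Phi(\mathcal F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $F_i=\{e: f(P(e))>\tau_i\}$. Then $\tau_{\lambda(e)}\le(1+\eps)f(P(e))$, which gives the bound on $\Phi$. Let $S$ be a component of $\TT-F_i$ with at least two vertices, and let $X$ be the smallest node containing $S$. Some edge $e$ of this component runs between the two children of $X$. Then $X=P(e)$ and $e\notin F_i$, so $f(S)\le f(X)\le\tau_i$.

For (b), go through the edges in nondecreasing order of $\lambda$, each time joining the two current parts that contain the endpoints. The node $P(e)$ lies within the component of $\TT-F_{\lambda(e)}$ that contains $e$. Hence $f(P(e))\le(1+\eps)\tau_{\lambda(e)}$.
\end{proof}

\subsection{Solving a window}

\begin{lemma}\label{lem:window}
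Let $J\subseteq\{0,\dots,H-1\}$ be an interval, and let $\omega_i\in\{\eps\tau_i,(1+\eps)\tau_i\}$ for $i\in J$. In time $(|I|/\eps)^{\fO(|J|)}$ we can find a decreasing sequence of edge sets $(F_i)_{i\in J}$, where $F_i$ is a $(1+\eps)\tau_i$-cut, such that
\[ \sum_{i\in J}\omega_i\,\pi(F_i)\le\sum_{i\in J}\omega_i\,\pi(F^*_i) \]
for every decreasing sequence $(F_i^*)_{i\in J}$ in which $F^*_i$ is a $\tau_i$-cut. (Consecutive sets may be equal.)
\end{lemma}

\begin{proof}
Root $\TT$ and let $\gamma=1+\eps/(2n)$, so that $\gamma^n\le1+\eps$. Let $a_v=\lceil\log_\gamma r_v\rceil$ and $x_v=\lceil\log_\gamma(r_vs_e)\rceil$, where $e$ is the edge from $v$ to its parent. These integers have absolute value $\fO(n|I|/\eps)$ and can be computed by exact comparisons with powers of $\gamma$. With $g$ as in~\eqref{eq:g}, every connected set $S$ satisfies
\[ f(S)\le\gamma^{g(S)}\le(1+\eps)f(S). \]
Say that $S$ \emph{passes test $i$} if it is a singleton or $\gamma^{g(S)}\le(1+\eps)\tau_i$. If $F$ is a $\tau_i$-cut, then all components of $\TT-F$ pass test $i$. If they all pass test $i$, then $F$ is a $(1+\eps)\tau_i$-cut. It thus suffices to minimize $\sum_i\omega_i\pi(F_i)$ exactly over the decreasing sequences in which all components of $\TT-F_i$ pass test $i$, for every $i$.

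A decreasing sequence is specified by choosing, for each edge $e$, the prefix $J_e=\{i:e\in F_i\}$ of $J$. This choice costs $\pi_e\sum_{i\in J_e}\omega_i$. We process $\TT$ bottom-up, attaching the subtrees of the children of a vertex $v$ one at a time. The \emph{state} of a choice of prefixes on the part attached so far is a vector $(y_i)_{i\in J}$. Here $y_i=\bot$ if $v$ is alone in its component after the deletion of $F_i$. Otherwise $y_i$ is the sum of $x_w$ over the vertices $w\ne v$ of that component. For each state we store a cheapest choice in which, for every $i$, all components not containing $v$ pass test $i$.

Initially the only state is $(\bot,\dots,\bot)$, with cost $0$. To attach a child $w$ along the edge $e$, we try every current state $y$, every final state $y'$ of $w$, and every prefix $J_e$, and add the three costs.
\begin{itemize}
\item For $i\in J_e$, the component of $w$ is complete. We require that $y'_i=\bot$ or $\gamma^{a_w+y'_i}\le(1+\eps)\tau_i$, and we keep $y_i$.
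\item For $i\notin J_e$, the two components merge. The new entry is $y_i+x_w+y'_i$, where $\bot$ counts as $0$.
\end{itemize}
At the root we apply the tests to the remaining components and take a cheapest state that passes them all. The remaining tests depend on a partial choice only through its state, so the result is optimal. Each entry of a state takes $\fO(n^2|I|/\eps)$ values, which gives the running time.
\end{proof}

\subsection{Combining the windows}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $k=1/\eps^2$. We do the following for each offset $o\in\{0,\dots,k-1\}$ and return the cheapest plan found.

Let $\Lambda_o$ be the set of integers $l$ with $0<l<H$ and $l\equiv o\pmod k$. Split $\{0,\dots,H-1\}$ into intervals of at most $k$ indices by starting a new interval at each $l\in\Lambda_o$. Let $\omega_i=(1+\eps)\tau_i$ for $i\in\Lambda_o$, and $\omega_i=\eps\tau_i$ otherwise. Apply Lemma~\ref{lem:window} to each interval separately, obtaining sets $F_0,\dots,F_{H-1}$. Sets from different intervals need not be nested, so we define $G_H=\emptyset$ and
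\[ G_i=F_i\cup\bigcup_{l\in\Lambda_o,\ l>i}F_l\qquad(i<H). \]
Then $\mathcal G=(G_0,\dots,G_H)$ is a chain. Indeed, for $i+1<H$, the set $F_{i+1}$ is contained in $F_i$ if $i+1\notin\Lambda_o$, and it is one of the sets in the union otherwise. By Observation~\ref{obs:super}, each $G_i$ is a $(1+\eps)\tau_i$-cut. We turn $\mathcal G$ into a plan by Lemma~\ref{lem:chain}(b). The total running time is $(|I|/\eps)^{\fO(k)}$.

Let $P^*$ be an optimal connected plan, and let $\mathcal F^*$ be its chain from Lemma~\ref{lem:chain}(a). Using $\sum_{i<l}\eps\tau_i\le\tau_l$ and then Lemma~\ref{lem:window}, we get
\[
 \sum_{i<H}\eps\tau_i\,\pi(G_i)
 \le\sum_{i<H}\eps\tau_i\,\pi(F_i)+\sum_{l\in\Lambda_o}\tau_l\,\pi(F_l)
 =\sum_{i<H}\omega_i\,\pi(F_i)
 \le\sum_{i<H}\omega_i\,\pi(F^*_i).
\]
Therefore $\Phi(\mathcal G)\le\Phi(\mathcal F^*)+\sum_{l\in\Lambda_o}\tau_l\,\pi(F^*_l)$. The $k$ sets $\Lambda_o$ are disjoint, so for some offset the last sum is at most
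\[ \frac1k\sum_{i<H}\tau_i\,\pi(F_i^*)\le\eps\,\Phi(\mathcal F^*). \]
For this offset our plan costs at most $(1+\eps)^2\Phi(\mathcal F^*)\le(1+\eps)^3\cost_\pi(P^*)$. Running the algorithm with $1/\lceil7/\eps\rceil$ in place of $\eps$ proves the theorem.
\end{proof}

\section{Conclusions}\label{sec:concl}

Assuming $\mathrm P\ne\mathrm{NP}$, bushy join ordering on trees admits essentially no approximation beyond the trivial one, and essentially none better than $n$ when the input is counted. For monotone queries, every ratio $1+\eps$ is achievable in polynomial time.

Our reductions use exponentially large cardinalities. They leave open whether a polynomial-time approximation scheme exists for non-monotone queries in which the sizes of all connected sets lie within a polynomial factor of each other.

For monotone queries, the exponent of our running time depends on $\eps$. It would be useful to have a scheme with a fixed exponent, or a constant-factor approximation that is fast enough for a query optimizer. We also do not know whether Theorem~\ref{thm:ptas} extends to plans with cross products, or to tree tensor networks with arbitrary bond dimensions.

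\appendix

\section{Realizing logarithmic sizes}\label{app:real}

\lemreal*

\begin{proof}
Let $Q=(\alpha\alpha')^{L\Gamma}$. If $y$ is a multiple of $1/L$ with $|y|\le\Gamma$, then $QU^y$ is an integer and $1/Q\le U^y\le Q$. This applies to all $a_v$, $x_v$, and $g(S)$. Set
\[ Z=Q^{n+2},\qquad r_v=ZU^{a_v},\qquad s_e=U^{x_v}/r_v\quad\text{for }e=\{\prt(v),v\}. \]
These numbers have $\fO(nL\Gamma\log\alpha)$ bits. We have $s_e\le1$, since $r_v\ge Z/Q\ge Q$.

For a connected set $S$ with top $t$, pair each other vertex with the edge to its parent. This gives $f(S)=r_t\prod_{v\in S\setminus\{t\}}U^{x_v}$, which is (i). In particular $f(S)\ge Z/Q\ge1$. The size of a disconnected set is the product of the sizes of its components. It is thus at least $Z^2/Q^2\ge ZQ\ge ZU^\Gamma$, which is (ii).

It remains to describe the database. Let $n_v$ be the number of vertices in the subtree of $v$. The tuples of relation $v$ are indexed by
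\[ \Big(\prod_{w\text{ child of }v}[Q^{n_w}]\Big)\times\big[r_v/Q^{n_v-1}\big]. \]
Here $r_v/Q^{n_v-1}$ is an integer and is at least $Q^2$, and the number of tuples is $r_v$. Consider the edge $e=\{\prt(v),v\}$. A tuple of $\prt(v)$ is \emph{active} for $e$ if its coordinate for the child $v$ equals $1$. A tuple of $v$ is active for $e$ if its last coordinate is at most $QU^{x_v}$; note that $QU^{x_v}\le Q^2$. The predicate of $e$ is equality on an attribute that is $0$ on active tuples, $1$ on the other tuples of $\prt(v)$, and $2$ on the other tuples of $v$.

Choose a uniformly random tuple from each relation, independently. The predicate of $e$ holds with probability
\[ Q^{-n_v}\cdot\frac{QU^{x_v}}{r_v/Q^{n_v-1}}=s_e . \]
Different predicates depend on different coordinates, so they are independent. The join of $S$ therefore has exactly $f(S)$ tuples.
\end{proof}

\section{Exact optimization of monotone queries}\label{app:exact}

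Cicalese et al.~\cite{CJLM11} show that minimizing the average search time with edge queries is NP-hard. In our terms, the input is a tree with nonnegative integer vertex weights $w$, of total weight $W\ge1$. The task is to find a connected plan that minimizes $A(P)=\sum_Sw(S)$, where $S$ ranges over the internal nodes.

Let $\eta=1/(2nW^2)$, and set $r_v=1+\eta\,w(v)$ and $s_e=1$. This query is monotone, and
\[ 1+\eta\,w(S)\le f(S)\le1+\eta\,w(S)+\eta^2W^2 . \]
So $\cost(P)$ exceeds $n-1+\eta A(P)$ by an amount between $0$ and $\eta/2$. Since $A(P)$ is an integer, a connected plan of minimum cost also minimizes $A$.

\begin{thebibliography}{99}

\bibitem{BGKK22} B.~A. Berendsohn, I.~Golinsky, H.~Kaplan, and L.~Kozma. Fast approximation of search trees on trees with centroid trees. arXiv:2209.08024, 2022.

\bibitem{BC81} P.~A. Bernstein and D.-M.~W. Chiu. Using semi-joins to solve relational queries. \emph{J. ACM}, 28(1), 1981.

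\bibitem{CC17} M.~Charikar and V.~Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. In \emph{SODA}, 2017.

\bibitem{CEGY02} S.~Chatterji, S.~S.~K. Evani, S.~Ganguly, and M.~D. Yemmanuru. On the complexity of approximate query optimization. In \emph{PODS}, 2002.

\bibitem{CJLM11} F.~Cicalese, T.~Jacobs, E.~Laber, and M.~Molinaro. On the complexity of searching in trees and partially ordered structures. \emph{Theor. Comput. Sci.}, 412(50), 2011.

\bibitem{CJLM14} F.~Cicalese, T.~Jacobs, E.~Laber, and M.~Molinaro. Improved approximation algorithms for the average-case tree searching problem. \emph{Algorithmica}, 68(4), 2014.

\bibitem{CM95} S.~Cluet and G.~Moerkotte. On the complexity of generating optimal left-deep processing trees with cross products. In \emph{ICDT}, 1995.

\bibitem{IK84} T.~Ibaraki and T.~Kameda. On the optimal nesting order for computing $N$-relational joins. \emph{ACM Trans. Database Syst.}, 9(3), 1984.

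\bibitem{JWK26} Z.~Jiang, Q.~Wang, and C.~Koch. Succinct structure representations for efficient query optimization. arXiv:2603.15465, 2026.

\bibitem{KBZ86} R.~Krishnamurthy, H.~Boral, and C.~Zaniolo. Optimization of nonrecursive queries. In \emph{VLDB}, 1986.

\bibitem{Liu87} J.~W.~H. Liu. An application of generalized tree pebbling to sparse matrix factorization. \emph{SIAM J. Algebraic Discrete Methods}, 8(3), 1987.

\bibitem{LMS18} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms}, 14(2), 2018.

\bibitem{LHVW26} Z.~Luo, S.~Hoffmeister, W.~Van den Broeck, and Y.~R. Wang. Optimal optimization of optimal joins. arXiv:2612.27524, 2026.

\bibitem{Moe} G.~Moerkotte. \emph{Building Query Compilers}. Book manuscript, University of Mannheim.

\bibitem{MN06} G.~Moerkotte and T.~Neumann. Analysis of two existing and one new dynamic programming algorithm for the generation of optimal bushy join trees without cross products. In \emph{VLDB}, 2006.

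\bibitem{NR18} T.~Neumann and B.~Radke. Adaptive optimization of very large join queries. In \emph{SIGMOD}, 2018.

\bibitem{OL90} K.~Ono and G.~M. Lohman. Measuring the complexity of join enumeration in query optimization. In \emph{VLDB}, 1990.

\bibitem{OGK26} M.~Ottavy, A.~Ghosh, P.~Koiran, A.~Newman, F.~Schwarzentruber, B.~D. Sullivan, and S.~Thomass\'e. Approximation algorithms for product query optimization. arXiv:2611.24239, 2026.

\bibitem{SM97} W.~Scheufele and G.~Moerkotte. On the complexity of generating optimal plans with cross products. In \emph{PODS}, 1997.

\bibitem{Sit14} R.~Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. In \emph{SODA}, 2014. arXiv:1307.4289.

\bibitem{SK24} M.~Stoian and A.~Kipf. DPconv: Super-polynomially faster join ordering. arXiv:2409.08013, 2024.

\bibitem{SMM22} M.~Stoian, R.~M. Milbradt, and C.~B. Mendl. On the optimal linear contraction order of tree tensor networks, and beyond. arXiv:2209.12332, 2022.

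\bibitem{TM26} A.~Taneja and R.~Marcus. Join order enumeration and optimization for double-star and helix join graphs. arXiv:2610.15187, 2026.

\bibitem{Yan81} M.~Yannakakis. Algorithms for acyclic database schemes. In \emph{VLDB}, 1981.

\end{thebibliography}

\end{document}
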